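\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\jb}{\langle\cdot\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[3]

\begin{document}

\title{An Integral Test for the Discreteness of Transmission Eigenvalues in Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V\asymp\jb^{-\alpha}$ be a positive potential on an open set $\Omega\subseteq\R^n$. Vesalainen proved that its real Schr\"odinger and Helmholtz transmission eigenvalues are discrete if $\alpha>3$ and $H_0^2(\Omega)$ embeds compactly into $L^2(\Omega)$. We prove this for every $\alpha>0$, and replace compactness by an integral test which admits cylinders, slabs, all sets with thick complement, and some sets containing arbitrarily large balls. The test applies to more general decay profiles, and in that generality it is optimal. Some condition on $\Omega$ is necessary: for every $n$ and every $\alpha>1$, the non-scattering energies of a positive potential $V\asymp\jb^{-\alpha}$ on $\R^n$ can contain an interval.
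\end{abstract}

\section{Introduction}

\subsection{Non-scattering energies}

Write $P_\lambda=-\Delta-\lambda$. We treat two equations at once by setting $\kappa=\kappa(\lambda)=1$ in the Schr\"odinger case and $\kappa(\lambda)=\lambda$ in the Helmholtz case. A number $\lambda>0$ is a non-scattering energy of a short-range potential $V$ if some incident wave $w\ne0$ produces no far field. In terms of the total wave $v$, this says that
\begin{equation}\label{system}
(P_\lambda+\kappa V)\,v=0,\qquad P_\lambda w=0
\end{equation}
in $\R^n$, and that
\begin{equation}\label{growth}
v,w\in B^\ast,\qquad v-w\in\mathring B^\ast_2.
\end{equation}
Here $u\in B^\ast$ means that $R^{-1}\int_{|x|<R}|u|^2$ is bounded for $R\ge1$, and $u\in\mathring B^\ast$ means that it also tends to zero as $R\to\infty$. The subscript $2$ imposes the condition on all derivatives of order at most two.

\subsection{Transmission eigenvalues in unbounded domains}

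Let $\Omega\subseteq\R^n$ be open and non-empty, and let $V\in L^\infty(\Omega)$ be positive. Functions on $\Omega$ are always extended by zero. Put
\[\HH=\bigl\{u\in H^2_{\mathrm{loc}}(\R^n)\bigm|\chi u\in H_0^2(\Omega)\text{ for all }\chi\in\Cc(\R^n)\bigr\}.\]
A \emph{solution pair} consists of $v,w\in H^2_{\mathrm{loc}}(\Omega)$ which solve (\ref{system}) in $\Omega$ and satisfy $v-w\in\HH$. We call $\lambda>0$ a \emph{transmission eigenvalue} if there is a non-zero solution pair satisfying (\ref{growth}). The dimension of the space of such pairs is its multiplicity. For $\Omega=\R^n$ we recover the non-scattering energies.

This is the problem studied in \cite{V1}. The boundary condition is phrased there with zero extensions, but it is used in the $H_0^2$ form above. The two forms agree when the boundary is Lipschitz.

\subsection{The aim of this paper}

The main theorems of \cite{V1} give discreteness and finite multiplicity when $V\asymp\jb^{-\alpha}$ with $\alpha>3$ and the embedding $H_0^2(\Omega)\to L^2(\Omega)$ is compact. Ideally one would have the full range of $\alpha$ and no condition on $\Omega$. We obtain the full range, and weaken the condition on $\Omega$ considerably. We then show that this condition cannot be dropped, and prove some substitutes which hold for every $\Omega$.

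In our setting the eigenvalues are the zeros of a determinant which is a limit of holomorphic functions on shrinking neighbourhoods of the real axis. The integral test makes this limit quasi-analytic, which is enough for discreteness.

\subsection{Earlier work}

The interior transmission problem goes back to Kirsch \cite{Kirsch} and to Colton and Monk \cite{CM}. For bounded domains, discreteness was proved by Colton, Kirsch and P\"aiv\"arinta \cite{CKP} and under weaker hypotheses by Sylvester \cite{Sylvester}. Existence is due to P\"aiv\"arinta and Sylvester \cite{PS} and to Cakoni, Gintides and Haddar \cite{CGH}. A recent survey is \cite{CV}.

The closest results for unbounded domains are those of \cite{V1} and its sequel \cite{V2}. The sequel treats some exponentially decaying potentials, and obtains discreteness of non-scattering energies for $\alpha>3$ when the support is exponentially thin. Both papers assume the compact embedding.

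We borrow the fourth-order form with weight $1/V$ from \cite{PS,SS,V1}, and the packing argument for existence from \cite{CGH,SS}. Our decay estimate is of the familiar Agmon type. The use of quasi-analyticity to prove finiteness of a spectrum, and of its failure to produce counterexamples, originates in Pavlov's work \cite{Pavlov} on complex potentials.

\subsection{Notation}

We write $A\ll B$ or $B\gg A$ if $|A|\le C|B|$ for some constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The positive constants $c$ and $C$ may change from line to line. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. The $L^2$-norm is $\|\cdot\|$, and $L^{2,s}=\jb^{-s}L^2(\R^n)$. Finally,
\[\|u\|_V^2=\int_\Omega\frac{|u|^2}V,\qquad
[u]_S^2=\sum_{|\gamma|\le2}\int_{\Omega\cap S}\frac{|\partial^\gamma u|^2}V,\qquad[u]=[u]_{\R^n}.\]

\section{The main theorems}

The dimension $n\ge1$ is arbitrary. Unless one equation is named, every statement holds for both.

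\begin{theorem}\label{main}
Let $V\asymp\jb^{-\alpha}$ in $\Omega$ for some $\alpha>0$, and assume one of the following.
\begin{enumerate}
\item[(a)] The embedding $H_0^2(\Omega)\to L^2(\Omega)$ is compact.
\item[(b)] The complement of $\Omega$ is thick: for some $r>0$, the measure of $(x+B_r)\setminus\Omega$ has a positive lower bound independent of $x\in\R^n$.
\item[(c)] $\Omega\subseteq\{|x_n|<h(|x|)\}$, where $h\ge1$ is non-decreasing, $h(R)\ll_\varepsilon R^\varepsilon$ for $R\ge1$ and all $\varepsilon>0$, and $\int_1^\infty R^{-1}h(R)^{-2}\,\mathrm dR=\infty$.
\end{enumerate}
Then the transmission eigenvalues have finite multiplicities and no accumulation point in $\left[0,\infty\right[$. In the Helmholtz case the number of those not exceeding $\Lambda$, counted with multiplicity, is $\gg\Lambda^{n/2}$ for large $\Lambda$. In the Schr\"odinger case with $\alpha>1$ there are only finitely many in all.
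\end{theorem}

For example, one may take $h(R)=C\sqrt{\log(3+R)}$ in (c). The theorem is false for $\alpha=0$; see Section~\ref{remarks}. For unbounded $\Omega$, the existence argument of \cite{V1} produced only solutions of an auxiliary equation, so the existence statement is new under (a) as well.

Behind Theorem~\ref{main} is a general criterion. For a compact interval $I\subset\left[0,\infty\right[$ and $R\ge1$, let $\delta_I(R)$ be the largest $\delta\in[0,1]$ such that
\[\delta\,\|u\|_V\le\|P_\lambda u\|_V\quad\text{for }\lambda\in I,\ 1\le r\le R,\ u\in\Cc(\Omega\cap\{r<|x|<4r\}).\]
This function is non-increasing. We put $\delta_I(R)=\delta_I(1)$ for $R<1$. If $V\asymp\jb^{-\alpha}$, the weight is essentially constant on each annulus, so the size of $\delta_I$ is a property of $\Omega$ alone.

Call a solution pair \emph{tempered} if $[v-w]_{B_R}$ grows at most polynomially in $R$. \emph{Tempered eigenvalues} and their multiplicities are defined with this condition in place of (\ref{growth}).

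\begin{theorem}\label{test}
Suppose that $V\asymp e^{-2\varphi}$ and $V\ll\jb^{-\alpha}$ in $\Omega$, where $\varphi\colon\R^n\to\R$ is Lipschitz and $\alpha>0$. Assume that
\begin{align}
&\delta_{[0,\Lambda]}(R)\gg_{\Lambda,\varepsilon}R^{-\varepsilon}&&\text{for all $\Lambda,\varepsilon>0$ and $R\ge1$,}\tag{A}\\
&\int_1^\infty\delta_I(R)\,\frac{\mathrm dR}R=\infty&&\text{for all compact intervals $I\subset\left]0,\infty\right[$.}\tag{B}
\end{align}
Then the tempered eigenvalues have finite multiplicities and no accumulation point in $\left[0,\infty\right[$. Every tempered pair satisfies $[v-w]_{\R^n\setminus B_R}\ll e^{-c\sqrt R}$. If also $V\gg\jb^{-C}$, then a solution pair is tempered if and only if it satisfies (\ref{growth}).
\end{theorem}

The next theorem marks the limits of these results.

\begin{theorem}\label{example}
Let $\Omega=\R^n$ and $\alpha>1$. Let $\eta\colon\left[0,\infty\right[\to\left[0,\infty\right[$ be non-increasing, with $\int_1^\infty\eta(r)\,\mathrm dr/r<\infty$.
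\begin{enumerate}
\item[(i)] There is a positive radial potential
\[V(x)\asymp\langle x\rangle^{-\alpha}\exp\Bigl(-\int_0^{|x|}\eta\Bigr)\]
for which every point of some non-empty open interval is both a transmission eigenvalue and a tempered eigenvalue.
\item[(ii)] For $n=1$, there is a potential with such an interval which satisfies all hypotheses of Theorem~\ref{test} except (B), and has $\delta_I(R)\gg_I\eta(R)$ for all compact intervals $I\subset\left]0,\infty\right[$.
\end{enumerate}
\end{theorem}

With $\eta=0$, part (i) shows that Theorem~\ref{main} fails for $\Omega=\R^n$, however large $\alpha$ is. By part (ii), no monotone lower bound for $\delta_I$ with a convergent integral can replace (B). That part uses potentials on the line which decay faster than any power. We do not know whether (B) is also optimal among power-law potentials, nor whether the width in (c) is optimal.

Finally, something survives for every domain, with no lower bound on $V$.

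\begin{theorem}\label{general}
Let $\Omega$ be arbitrary, and let $0<V\ll\jb^{-\alpha}$ in $\Omega$ with $\alpha>1$. Then every transmission eigenvalue has finite multiplicity, and the Schr\"odinger transmission eigenvalues form a bounded set. If $\alpha>2$, then for almost every $t>0$ the potential $tV$ has at most countably many transmission eigenvalues.
\end{theorem}

\section{Proof of Theorem~\ref{test}}\label{proof}

Fix $\Lambda>0$, on which the constants may depend. Throughout this section $I$ is a compact subinterval of $[0,\Lambda]$.

\subsection{The fourth-order equation}

For $\lambda\in\C$ and $u,f\in\HH$, with $f$ compactly supported, set
\[Q_\lambda(u,f)=\int_\Omega\frac1V\,\bigl(P_\lambda u+\kappa(\lambda)Vu\bigr)\,P_\lambda\overline f.\]
This is a polynomial in $\lambda$, and for real $\lambda$ it is Hermitian on compactly supported functions. Let $\mathcal N_\lambda$ consist of those $u\in\HH$ for which $[u]_{B_R}$ grows at most polynomially and $Q_\lambda(u,f)=0$ for all $f\in\Cc(\Omega)$.

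For $\lambda>0$, the map $(v,w)\mapsto u=v-w$ is a bijection from the tempered pairs onto $\mathcal N_\lambda$. Indeed, (\ref{system}) is equivalent to
\begin{equation}\label{recover}
v=-\frac{P_\lambda u}{\kappa V},\qquad w=-\frac{P_\lambda u+\kappa Vu}{\kappa V},\qquad P_\lambda w=0.
\end{equation}
The last equation says that $Q_\lambda(u,\cdot)=0$, and interior regularity then gives $w\in C^\infty(\Omega)$ and $v=u+w\in H^2_{\mathrm{loc}}(\Omega)$.

\subsection{Weighted inequalities}

If $\psi$ is real and Lipschitz, then $e^\psi$ is essentially constant on unit balls. Summing interior elliptic estimates over such balls gives
\begin{equation}\label{elliptic}
\sum_{|\gamma|\le2}\|e^\psi\partial^\gamma u\|\ll_\psi\|e^\psi P_\tau u\|+\|e^\psi u\|
\end{equation}
for $u\in\Cc(\R^n)$ and $\tau\in[0,\Lambda]$. Put $\beta=\min(\alpha,1)$ and $Y(u)=\|\jb^{-\beta}u\|_V$. Note that $\|Vu\|_V\ll Y(u)$.

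\begin{lemma}\label{hardy}
For $u\in\Cc(\Omega)$ and $\tau\in I$,
\begin{equation}\label{global}
\bigl\|\delta_I(|\cdot|)\,u\bigr\|_V\ll\|P_\tau u\|_V+Y(u).
\end{equation}
Moreover, for each $\theta>0$ there are a cube $\mathcal C$ and a bounded linear map $\Pi\colon L^2(\mathcal C)\to\C^N$ such that, for $u\in\Cc(\Omega)$ and $\tau\in[0,\Lambda]$,
\[Y(u)\le\theta\,\|P_\tau u\|_V+|\Pi u|.\]
\end{lemma}

\begin{proof}
Take a smooth partition $\sum_{j\ge0}\chi_j^2=1$ with $\partial^\gamma\chi_j\ll2^{-j|\gamma|}$, where $\chi_0$ is supported in $B_2$ and $\chi_j$ in $\{2^{j-1}<|x|<2^{j+1}\}$ for $j\ge1$. By the definition and monotonicity of $\delta_I$,
\begin{align*}
\bigl\|\delta_I(|\cdot|)u\bigr\|_V^2&\le\|\chi_0u\|_V^2+\sum_{j\ge1}\|P_\tau(\chi_ju)\|_V^2\\
&\ll\|P_\tau u\|_V^2+\|\jb^{-1}u\|_V^2+\|\jb^{-1}\nabla u\|_V^2.
\end{align*}
Now (\ref{global}) follows from (\ref{elliptic}) with $e^\psi=\jb^{-1}e^\varphi$.

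By (A), (\ref{global}) and (\ref{elliptic}),
\[X(u):=\sum_{|\gamma|\le1}\|\jb^{-\beta/2}\partial^\gamma u\|_V\le C_1\bigl(\|P_\tau u\|_V+Y(u)\bigr).\]
Given $\theta'>0$, choose $\mathcal C$ so that $\jb^{-\beta/2}\le\theta'$ outside it. We have $V\asymp1$ in $\Omega\cap\mathcal C$. Dividing $\mathcal C$ into sufficiently small cubes and using Poincar\'e's inequality in each, we get $Y(u)\le2\theta'X(u)+|\Pi'u|$, where $\Pi'u$ is a constant times the vector of the means of $u$ over the small cubes. Take $4\theta'C_1\le\min(1,\theta)$ and $\Pi=2\Pi'$.
\end{proof}

\subsection{The modified quadratic forms}

For $\tau\in[0,\Lambda]$ we have $Q_\tau(u,u)\ge\frac34\|P_\tau u\|_V^2-CY(u)^2$. Apply Lemma~\ref{hardy} with a small $\theta$, and multiply $\Pi$ by a large constant. Then the form
\[b_\lambda(u,f)=Q_\lambda(u,f)+\Pi u\cdot\overline{\Pi f}\]
satisfies
\begin{equation}\label{positive}
b_\tau(u,u)\ge\tfrac12\|P_\tau u\|_V^2+Y(u)^2\qquad(\tau\in[0,\Lambda],\ u\in\Cc(\Omega)).
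\end{equation}
We fix this $\Pi$, which does not depend on $I$. By density, our inequalities extend to $\HH_R=H_0^2(\Omega\cap B_R)$, which is a Hilbert space with the norm $[\cdot]$.

\begin{lemma}\label{coercive}
There is $c_0>0$ such that, if $R\ge1$ and $\lambda$ belongs to
\[U_I(R)=\{\lambda\in\C\mid\operatorname{dist}(\lambda,I)<c_0\,\delta_I(R)\},\]
then $\Re b_\lambda(u,u)\gg R^{-1/4}[u]^2$ for all $u\in\HH_R$.
\end{lemma}

\begin{proof}
Let $\tau$ be the point of $I$ nearest to $\lambda$, and put $E=\|P_\tau u\|_V+Y(u)$. By (\ref{global}) and (\ref{elliptic}), $\delta_I(R)[u]\ll E$. The two factors $P_\tau u+\kappa(\tau)Vu$ and $P_\tau\overline u$ in $Q_\tau(u,u)$ have $\|\cdot\|_V$-norms $\ll E$. Replacing $\tau$ by $\lambda$ changes each of them by $\ll|\lambda-\tau|\,\|u\|_V\ll c_0E$ in this norm. For small $c_0$, (\ref{positive}) therefore gives
\[\Re b_\lambda(u,u)\gg E^2\gg\delta_I(R)^2[u]^2.\]
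Finally, $\delta_I(R)\ge\delta_{[0,\Lambda]}(R)\gg R^{-1/8}$ by (A).
\end{proof}

\subsection{Decay across shells}

\begin{lemma}\label{shell}
There is $R_0\ge2$ with the following property. Let $R\ge R_0$ and $\lambda\in U_I(R)$, and let $(S,S')$ be one of the pairs
\[(B_{R/2},\,B_R),\qquad\bigl(\{R/4<|x|<R/2\},\ \{R/8<|x|<R\}\bigr).\]
If $u\in\HH$ and $b_\lambda(u,f)=0$ for all $f\in\Cc(\Omega\cap S')$, then $[u]_S\le e^{-c\sqrt R}\,[u]_{S'}$.
\end{lemma}

\begin{proof}
Take $R_0$ so large that $\mathcal C\subset B_{R_0/8}$. Let $S_0=S$, and let $S_j\subset S'$ be the $j\sqrt R$-neighbourhood of $S$ for $1\le j\le\sqrt R/8$. Choose a real $\zeta\in\Cc(S_j)$ with $0\le\zeta\le1$, equal to $1$ on $S_{j-1}$, whose first and second derivatives are $\ll R^{-1/2}$. By density, $b_\lambda(u,\zeta^2u)=0$.

On $\mathcal C$ the function $\zeta$ is identically $0$ or identically $1$, so the terms containing $\Pi$ cancel in $b_\lambda(\zeta u,\zeta u)-b_\lambda(u,\zeta^2u)$. Every remaining term contains a derivative of $\zeta$. Hence Lemma~\ref{coercive} gives
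\[R^{-1/4}[u]_{S_{j-1}}^2\ll|b_\lambda(\zeta u,\zeta u)|\ll R^{-1/2}[u]_{S_j}^2.\]
For large $R_0$ this implies $[u]_{S_{j-1}}\le e^{-1}[u]_{S_j}$, and we iterate.
\end{proof}

\subsection{A determinant for the eigenvalues}

Let $R$ run through the numbers $2^jR_0$ with $j\ge0$. For $\lambda\in U_I(R)$ and $z\in\C^N$, Lemma~\ref{coercive} and the Lax--Milgram theorem give a unique $T_R(\lambda)z\in\HH_R$ with
\[b_\lambda(T_R(\lambda)z,f)=z\cdot\overline{\Pi f}\qquad(f\in\HH_R).\]
It satisfies $[T_R(\lambda)z]\ll R^{1/4}|z|$. It is holomorphic in $\lambda$, since it is obtained by inverting a polynomial family of bounded operators. Define
\[G_R(\lambda)=\Pi\,T_R(\lambda)\in\C^{N\times N},\qquad D_R(\lambda)=\det(1-G_R(\lambda)).\]
For $\lambda\in U_I(2R)$, the first case of Lemma~\ref{shell} applies to $T_{2R}z-T_Rz$. Absorbing powers of $R$ into the exponential, we obtain
\begin{equation}\label{difference}
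[T_{2R}z-T_Rz]_{B_{R/2}}\ll e^{-c\sqrt R}|z|,\qquad D_{2R}-D_R\ll e^{-c\sqrt R}\qquad\text{in }U_I(2R).
\end{equation}
In particular, taking $I=[0,\Lambda]$, we see that $T_Rz$ converges in $H^2_{\mathrm{loc}}(\R^n)$, uniformly for $\lambda\in[0,\Lambda]$. The limit $Tz\in\HH$ satisfies $[Tz]_{B_{R/2}}\ll R^{1/4}|z|$ and $b_\lambda(Tz,f)=z\cdot\overline{\Pi f}$ for all $f\in\Cc(\Omega)$. The functions $G=\Pi T$ and $D=\det(1-G)$ are continuous on $[0,\Lambda]$.

\begin{lemma}\label{kernel}
For $\lambda\in[0,\Lambda]$, the map $\Pi$ is a bijection from $\mathcal N_\lambda$ onto $\ker(1-G(\lambda))$. Each $u\in\mathcal N_\lambda$ satisfies $[u]_{\R^n\setminus B_R}\ll_ue^{-c\sqrt R}$. Furthermore, $D(0)\ne0$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal N_\lambda$ and $z=\Pi u$. Then $u-Tz$ has polynomial growth, and $b_\lambda(u-Tz,\cdot)=0$ on $\Cc(\Omega)$. Letting $R\to\infty$ in the first case of Lemma~\ref{shell} gives $u=Tz$, and so $z=Gz$. Conversely, if $z=Gz$, then $u=Tz$ has $\Pi u=z$ and belongs to $\mathcal N_\lambda$.

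The decay follows from the second case of Lemma~\ref{shell}, because $\Pi f=0$ for the test functions occurring there.

If $u\in\mathcal N_0$, then $[u]<\infty$, so we may test with cut-offs of $u$ and pass to the limit. This gives $\|\Delta u\|_V^2+\kappa(0)\|\nabla u\|^2=0$. Thus $u\in H^2(\R^n)$ is harmonic, and $u=0$. Hence $D(0)\ne0$.
\end{proof}

This proves the finite multiplicity and the decay in Theorem~\ref{test}. If $V\gg\jb^{-C}$, then (\ref{growth}) clearly implies that a pair is tempered. In the other direction, the decay and (\ref{recover}) give $v,w\in L^2(\Omega)$ and $v-w\in H^2(\R^n)$, and hence (\ref{growth}).

\subsection{The determinant is quasi-analytic}

We use the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H1} in the following form. Suppose that $L_m>0$ is non-decreasing and $\sum1/L_m=\infty$. If a smooth function on an interval has $m$th derivative bounded by $C^{m+1}L_m^m$ for all $m\ge1$, and has a zero of infinite order, then it vanishes identically.

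Choose $\lambda_0\in\left]0,\Lambda\right[$ so that $D\ne0$ on $[0,\lambda_0]$, and let $I=[\lambda_0,\Lambda]$. Apply Cauchy's estimates and (\ref{difference}) to the series $D=D_{R_0}+\sum_R(D_{2R}-D_R)$. It follows that $D$ is smooth on $I$, with
\[|D^{(m)}|\le C^{m+1}\,m!\sum_Re^{-c\sqrt R}\,\delta_I(2R)^{-m}.\]
The terms with $2R\le m^4$ have sum $\ll\delta_I(m^4)^{-m}$. In the other terms (A) gives $\delta_I(2R)^{-m}\le\exp(CR^{1/4}\log R)$, so their sum is bounded independently of $m$. Therefore
\[|D^{(m)}|\le C^{m+1}L_m^m,\qquad\text{where }L_m=\frac m{\delta_I(m^4)}.\]
This sequence increases, and by (B),
\[\sum_{m\ge1}\frac1{L_m}\ge\int_1^\infty\delta_I(x^4)\,\frac{\mathrm dx}x=\frac14\int_1^\infty\delta_I(R)\,\frac{\mathrm dR}R=\infty.\]
Since $D(\lambda_0)\ne0$, the function $D$ has no zero of infinite order in $\left]\lambda_0,\Lambda\right[$. Its zeros therefore have no accumulation point in $\left[0,\Lambda\right[$. By Lemma~\ref{kernel} they are the tempered eigenvalues not exceeding $\Lambda$. As $\Lambda$ was arbitrary, Theorem~\ref{test} is proved.

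\subsection{The geometric conditions of Theorem~\ref{main}}

Let $\lambda\in\R$, and let $u\in\Cc(\R^n)$ be supported in a slab $\{|x_n|<h\}$. Integration by parts gives
\[\|u\|^2=-2\Re\int\overline u\,x_n\partial_nu,\qquad
\|\partial_nu\|^2=\Re\int\overline{P_\lambda u}\,\bigl(x_n\partial_nu+\tfrac12u\bigr).\]
The first identity yields $\|u\|\le2h\|\partial_nu\|$, and then the second yields
\begin{equation}\label{slab}
\|\partial_nu\|\le2h\,\|P_\lambda u\|,\qquad\|u\|\le4h^2\,\|P_\lambda u\|.
\end{equation}
In case (c) we get $\delta_I(R)\gg h(4R)^{-2}$, which implies (A) and (B). In the other two cases we show that $\delta_{[0,\Lambda]}\gg1$.

In case (a), for each $\theta>0$ there is $r_0$ such that $\|f\|\le\theta\|f\|_{H^2}$ for all $f\in\Cc(\Omega)$ vanishing on $B_{r_0}$. Otherwise some bounded sequence in $H_0^2(\Omega)$ would escape to infinity without tending to zero in $L^2$. After mollifying, we may assume that $\varphi$ has bounded first and second derivatives. Taking $f=e^\varphi u$ and using (\ref{elliptic}), we get $\|u\|_V\ll\theta(\|P_\lambda u\|_V+\|u\|_V)$. With $\theta$ small this handles the annuli with $r\ge r_0$, and (\ref{slab}) handles the rest. The argument works for every $V$ as in Theorem~\ref{test}, including exponentially decaying potentials with any rate of decay.

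In case (b) we use the Logvinenko--Sereda theorem (see \cite{Kov}): if $E$ is thick and $\widehat f$ is supported in a fixed ball, then $\|f\|\ll\|f\|_{L^2(E)}$. Write $u=u_1+u_2$, where $u_1$ is the spectral projection of $u$ to $-\Delta\le\Lambda+1$ in $L^2(\R^n)$. Then $\|u_2\|\le\|P_\lambda u\|$ for $\lambda\in[0,\Lambda]$. Since $u_1=-u_2$ outside $\Omega$, we also have $\|u_1\|\ll\|u_2\|$. Hence $\|u\|\ll\|P_\lambda u\|$.

Theorem~\ref{test} now gives the first assertion of Theorem~\ref{main}. The Schr\"odinger assertion will follow from Theorem~\ref{general}, and the Helmholtz assertion is proved in Section~\ref{existence}.

\section{Proof of Theorem~\ref{example}}

The potential will consist of a small constant core and an oscillating tail. We choose the oscillation, by a fixed point argument, so that the radial phase shift is a multiple of $\pi$ on an interval of wavenumbers.

\subsection{A cut-off function}

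For $t\in\R$ put $\rho(t)=(1+|t|)^{-\alpha}\exp(-\int_0^{|t|}\eta)$. Then $\rho'\ll\rho$. Since $t\mapsto\int_0^{|t|}\eta$ is subadditive and $\alpha>1$, we also have $\rho*\rho\ll\rho$. For a compactly supported continuous function $g$ on $\R$, write
\[\widehat g(t)=\frac2\pi\int_\R g(p)\,e^{-2ipt}\,\mathrm dp,\qquad
\|g\|_\rho=\sup_{t\in\R}\frac{|\widehat g(t)|+|\widehat g\,'(t)|}{\rho(t)}.\]
If this norm is finite, then $g(p)=\frac12\int_\R\widehat g(t)e^{2ipt}\,\mathrm dt$.

\begin{lemma}\label{cutoff}
There are a real $\chi\in\Cc(\R)$, equal to $1$ on $[-1,1]$, and an open disc $\mathcal O\subset\C$ containing its support, such that $\|\chi m\|_\rho\ll\sup_{\mathcal O}|m|$ for all $m$ holomorphic in $\mathcal O$.
\end{lemma}

\begin{proof}
We use the classical infinite convolution of \cite[Section 1.3]{H1}. Let $\omega=-\log\rho$, and define $t_j>0$ by $\omega(t_j)=j$ for $j\ge1$. The assumption on $\eta$ gives
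\[A:=\sum_{j\ge1}\frac1{t_j}=\int_0^\infty\frac{\lfloor\omega(t)\rfloor}{t^2}\,\mathrm dt<\infty,\]
and clearly $N/t_N\le A$. Put $a_j=2e/t_j$. Let $\chi$ be the convolution of the indicator of $[-1-2eA,1+2eA]$ with all the functions $(2a_j)^{-1}1_{[-a_j,a_j]}$. Then $\chi=1$ on $[-1,1]$, and
\[|\chi^{(j)}|\le(a_1\cdots a_j)^{-1}\le(t_N/2e)^j\qquad(0\le j\le N).\]
Let $\mathcal O$ contain the complex $2eA$-neighbourhood of $\operatorname{supp}\chi$, and suppose that $|m|\le1$ in $\mathcal O$. On $\operatorname{supp}\chi$ we have $|m^{(j)}|\le j!\,(2eA)^{-j}\le(t_N/2e)^j$ for $j\le N$. Hence $|(\chi m)^{(N)}|\le(t_N/e)^N$. Integrating by parts $N=\lfloor\omega(t)\rfloor$ times gives $\widehat{\chi m}(t)\ll e^{-N}\ll\rho(t)$. For the derivative, replace $m(p)$ by $p\,m(p)$.
\end{proof}

We shall apply the lemma to functions of the form
\begin{equation}\label{shape}
\Phi(p)=\int_{\left]0,\infty\right[^N}m(r,p)\,e^{2ip\,\sigma\cdot r}\,\mathrm dr,\qquad\sigma\in\{-1,0,1\}^N,\quad p\in\operatorname{supp}\chi,
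\end{equation}
where $m$ is holomorphic in $p\in\mathcal O$ and $|m(r,p)|\le M(r)$. The exponential translates the Fourier transform, so
\begin{equation}\label{key}
\|\chi\Phi\|_\rho\ll\sup_t\frac1{\rho(t)}\int M(r)\,\rho(t-\sigma\cdot r)\,\mathrm dr.
\end{equation}
If $M(r)=\rho(r_1)\cdots\rho(r_N)$, the right-hand side is at most $C^N$.

\subsection{The potential and the radial equation}

We shall fix a small $\varepsilon>0$, and after that a large $L$. Constants are independent of both unless indicated. Write
\[\lambda=k^2,\qquad k=L+p=Lz,\qquad p\in\mathcal O.\]
For $v=r^{(1-n)/2}y(r)$, with $r=|x|$ and $\nu=(n-2)/2$, the perturbed equation reads
\[-y''+(\nu^2-\tfrac14)\,r^{-2}y+\kappa(k^2)Vy=k^2y.\]
Its free solutions are $h_\pm(kr)$, where $h_\pm(\xi)=\sqrt{\pi\xi/2}\,H_\nu^{(1,2)}(\xi)$. They satisfy $h_+'h_--h_+h_-'=2i$ and
\begin{equation}\label{hankel}
h_\pm(\xi)=e^{\pm i(\xi-\phi)}\bigl(1+O(|\xi|^{-1})\bigr)\qquad(\Re\xi\ge1),
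\end{equation}
with $\phi=(n-1)\pi/4$. The combination $h_++h_-$ is the one which gives a smooth function on $\R^n$.

Let $\mathcal K$ be the set of real continuous functions $g$ supported in $\operatorname{supp}\chi$ with $\|g\|_\rho\le\varepsilon/4$. For $g\in\mathcal K$ put
\[W(r)=\varepsilon\rho(r)+2\Re\bigl(\widehat g(r)\,e^{-2i(Lr-\phi)}\bigr).\]
Then $\frac12\varepsilon\rho\le W\le\frac32\varepsilon\rho$. Fix $a>2$ larger than the second positive zero of $J_\nu$, and define
\[V=\frac{sL^2}{\kappa(L^2)}\quad\text{for }r<a/L,\qquad V=\frac{2L\,W(r)}{\kappa(L^2)}\quad\text{for }r\ge a/L,\]
where $s\in\left]0,1\right[$ is chosen next. This potential is positive and $\asymp_{\varepsilon,L}\rho$.

In the variable $\xi=Lr$, the regular solution in the core is
\[\sqrt\xi\,J_\nu\bigl(\xi\sqrt{z^2-s\kappa(z^2)}\bigr).\]
Take $z=1$. As $s$ varies, $a\sqrt{1-s}$ covers two consecutive zeros of $J_\nu$ and the interval between them, so the logarithmic derivative at $\xi=a$ takes every value in $\R\cup\{\infty\}$. We choose $s$ so that the Cauchy data at $a$ are proportional to those of $e^{i\vartheta_0}h_++e^{-i\vartheta_0}h_-$, where
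\[\vartheta_0=\varepsilon\int_0^\infty\rho.\]
For $z$ near $1$ the data are then proportional to those of $e^{i\vartheta}h_+(z\xi)+e^{-i\vartheta}h_-(z\xi)$. Here $\vartheta=\vartheta(z)$ is holomorphic, real for real $z$, independent of $L$ and $g$, and $\vartheta(1)=\vartheta_0$. Thus, for large $L$ and $p\in\mathcal O$, we have $\vartheta=\vartheta_0+O_\varepsilon(1/L)$, and in particular $\vartheta\ll\varepsilon$.

Outside the core, $\kappa(k^2)V=2k\mu W$ with $\mu=\kappa(z^2)/z=1+O(1/L)$. Variation of constants gives $y=A_+(r)h_+(kr)+A_-(r)h_-(kr)$, where
\begin{equation}\label{ode}
A_\pm'=\mp i\mu W\,h_\mp\,(A_+h_++A_-h_-),\qquad A_\pm(a/L)=e^{\pm i\vartheta}.
\end{equation}
For real $p$ the coefficients are integrable, so the limits $A_\pm(\infty)$ exist. They are non-zero and complex conjugate. We want to make the real function
\[F_g(p)=\frac{A_+(\infty)-A_-(\infty)}{2i}\]
vanish on $[-1,1]$.

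\subsection{The fixed point}

\begin{lemma}\label{error}
For small $\varepsilon$, large $L$ depending on $\varepsilon$, and all $g\in\mathcal K$,
\[\|\chi\,(F_g+g)\|_\rho\le C\varepsilon^2+C_\varepsilon L^{-1/2}.\]
\end{lemma}

\begin{proof}
Iterating (\ref{ode}) gives a uniformly convergent series $F_g=\sum_{N\ge0}\Phi_N$ on $\operatorname{supp}\chi$, where $\Phi_N$ has degree $N$ in $W$. By (\ref{hankel}), for $r\ge a/L$ any product of two of the functions $h_\pm(kr)$ is $e^{2ip\sigma r}$, with $\sigma\in\{-1,0,1\}$, times a uniformly bounded holomorphic function of $p\in\mathcal O$. So for $N\ge1$ the function $\Phi_N$ is a sum of at most $2^{N+1}$ integrals (\ref{shape}) with $M=(C\varepsilon)^N\rho(r_1)\cdots\rho(r_N)$. By (\ref{key}),
\[\sum_{N\ge2}\|\chi\Phi_N\|_\rho\ll\varepsilon^2.\]
Next, $\Phi_0=\sin\vartheta$, and Lemma~\ref{cutoff} gives $\|\chi(\Phi_0-\vartheta_0)\|_\rho\le C\varepsilon^2+C_\varepsilon/L$.

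It remains to consider
\[\Phi_1=-\frac\mu2\int_{a/L}^\infty W\,(h_++h_-)\,(e^{i\vartheta}h_++e^{-i\vartheta}h_-)\,\mathrm dr.\]
Put $\Psi=\int_0^\infty W(r)\bigl(1+\cos(2kr-2\phi)\bigr)\,\mathrm dr$. By (\ref{hankel}), $\Phi_1+\Psi$ is a sum of three integrals (\ref{shape}) with $N=1$ and
\[M(r)\ll\varepsilon\rho(r)\bigl(\varepsilon+L^{-1}+\min(1,(Lr)^{-1})\bigr).\]
Split the integral in (\ref{key}) at $r=L^{-1/2}$, and use $\rho(t\pm r)\ll\rho(t)$ on the first part. This gives $\|\chi(\Phi_1+\Psi)\|_\rho\ll\varepsilon^2+L^{-1/2}$.

Finally, expand the integrand of $\Psi$ in powers of $e^{2i(Lr-\phi)}$. The terms free of this factor contribute
\[\int_0^\infty\Bigl(\varepsilon\rho(r)+\tfrac12\widehat g(r)e^{2ipr}+\tfrac12\overline{\widehat g(r)}e^{-2ipr}\Bigr)\mathrm dr=\vartheta_0+g(p).\]
Each of the finitely many other terms has the form
\[\int_0^\infty f(r)\,e^{2i(jL+\sigma p)r}\,\mathrm dr
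=\frac{i}{2(jL+\sigma p)}\Bigl(f(0)+\int_0^\infty f'(r)\,e^{2i(jL+\sigma p)r}\,\mathrm dr\Bigr),\]
where $j\in\{\pm1,\pm2\}$, $\sigma\in\{-1,0,1\}$ and $f,f'\ll\rho$. By Lemma~\ref{cutoff} and (\ref{key}), we conclude that $\|\chi(\Psi-\vartheta_0-g)\|_\rho\ll1/L$. Adding the estimates proves the lemma.
\end{proof}

Fix $\varepsilon$ and then $L$ so that the bound in Lemma~\ref{error} is at most $\varepsilon/4$. Then $g\mapsto\chi(F_g+g)$ maps $\mathcal K$ into itself. The set $\mathcal K$ is convex and closed in the uniform norm. It is also bounded and equicontinuous, because $\rho\in L^1$, and so it is compact. Uniform convergence in $\mathcal K$ implies convergence of $W$ in $L^1$ by dominated convergence, and hence uniform convergence of $F_g$ on $\operatorname{supp}\chi$. Schauder's theorem therefore provides a fixed point $g$, and for it $F_g=0$ on $[-1,1]$.

For $p\in[-1,1]$ we now have $A_+(\infty)=A_-(\infty)\ne0$. Put
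\[v=r^{(1-n)/2}y,\qquad w=A_+(\infty)\,r^{(1-n)/2}\bigl(h_+(kr)+h_-(kr)\bigr).\]
These are non-zero solutions of (\ref{system}) in $B^\ast$. For $r\ge1$ we have $A_\pm(r)-A_\pm(\infty)\ll\int_r^\infty\rho\ll r\rho(r)$. Using the radial equation for the second derivatives, we get
\[\partial^\gamma(v-w)\ll_Lr^{(1-n)/2}\,r\rho(r)\qquad(|\gamma|\le2,\ r\ge1).\]
So the pair is tempered, and it satisfies (\ref{growth}) because $r\rho(r)\to0$. This proves (i), with the interval $\left](L-1)^2,(L+1)^2\right[$.

\subsection{Optimality of the integral test}

Let $n=1$, and apply (i) with $\eta_1(r)=\eta(r/4)+\log^{-2}(2+r)$ in place of $\eta$. The corresponding function $\log\rho$ is Lipschitz. For $u\in\Cc(\left]r,4r\right[)$ and $k\ge0$,
\[u(x)=-\int_x^{4r}\frac{\sin k(y-x)}k\,P_{k^2}u(y)\,\mathrm dy,\]
where the kernel is $y-x$ if $k=0$. In this integral $\rho(y)\le e^{-\eta_1(4r)(y-x)}\rho(x)$. By Young's inequality,
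\[\|u\|_V\ll\|P_{k^2}u\|_V\int_0^\infty\min(t,1/k)\,e^{-\eta_1(4r)t/2}\,\mathrm dt.\]
The same holds on $\left]-4r,-r\right[$. Hence $\delta_{[0,\Lambda]}(R)\gg\eta_1(4R)^2$, which gives (A). For $I\subset\left]0,\infty\right[$ we get $\delta_I(R)\gg_I\eta_1(4R)\ge\eta(R)$. This proves (ii).

\section{Proof of Theorem~\ref{general}}\label{arbitrary}

We need two standard facts from \cite{Agmon} and \cite[Chapter XIV]{H2}. Let $\lambda>0$ and $s>1/2$.
\begin{itemize}
\item The outgoing free resolvent $\mathcal R_\lambda$ and the operators $\partial^\gamma\mathcal R_\lambda$, $|\gamma|\le2$, are bounded from $L^{2,s}$ to $L^{2,-s}$. The norm of $\mathcal R_\lambda$ is $O(\lambda^{-1/2})$ as $\lambda\to\infty$.
\item If $u\in\mathring B^\ast$ and $P_\lambda u\in L^{2,s}$, then $u=\mathcal R_\lambda P_\lambda u$ and $u\in L^{2,s-1}$.
\end{itemize}
Recall also that $B^\ast\subset L^{2,-s}$.

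Suppose that $w\in B^\ast$ solves $P_\lambda w=0$ in $\Omega$, and that $f\in\HH\cap\mathring B_2^\ast$. Then
\begin{equation}\label{orthogonal}
\int w\,P_\lambda\overline f=0
\end{equation}
whenever the integrand is in $L^1$. Indeed, this holds by density for $\zeta(\cdot/R)f$, where $\zeta\in\Cc(B_2)$ equals $1$ on $B_1$. The terms with derivatives of $\zeta$ are $\ll R^{-1}\|w\|_{L^2(B_{2R})}\|f\|_{H^1(B_{2R})}$, which tends to zero.

The operator $K=V^{1/2}\mathcal R_\lambda V^{1/2}$ is compact on $L^2$, since $\alpha>1$. For a solution pair satisfying (\ref{growth}), put $u=v-w$ and $g=V^{1/2}v\in L^2$. Then $P_\lambda u=-\kappa V^{1/2}g$ in $\R^n$, so $u=-\kappa\mathcal R_\lambda V^{1/2}g$. Thus $g$ determines the pair, and $V^{1/2}w=g+\kappa Kg$. Now (\ref{orthogonal}) with $f=u$ gives
\[\|g\|^2=-\kappa\int\overline g\,Kg.\]
By compactness, this cannot hold along an infinite orthonormal sequence, so the multiplicity is finite. It also forces $\kappa\|K\|\ge1$ at an eigenvalue, which bounds $\lambda$ when $\kappa=1$.

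Now let $\alpha>2$ and $s=(\alpha-1)/2$. Consider two solution pairs $(v,w)$ and $(v',w')$ satisfying (\ref{growth}), with potentials $tV$ and $t'V$ and energies $\lambda$ and $\lambda'$. Since $Vv,Vv'\in L^{2,s+1}$, the differences $u$ and $u'$ lie in $L^{2,s}\cap H^2(\R^n)$. By (\ref{orthogonal}) and Green's formula,
\[\int\bigl(v\,P_\lambda\overline{u'}-\overline{v'}\,P_{\lambda'}u\bigr)
=\int\bigl(u\,P_\lambda\overline{u'}-\overline{u'}\,P_{\lambda'}u\bigr)=(\lambda'-\lambda)\int u\overline{u'}.\]
Substituting $P_\lambda u=-t\kappa(\lambda)Vv$ and its primed version, we find that
\begin{equation}\label{lipschitz}
\bigl(t\kappa(\lambda)-t'\kappa(\lambda')\bigr)\int Vv\overline{v'}
=(\lambda-\lambda')\int\bigl(v\overline{u'}+u\overline{v'}-u\overline{u'}\bigr).
\end{equation}

Normalize all non-zero pairs by $\|V^{1/2}v\|=1$. Since $L^2$ is separable, we can divide them into countably many classes such that, in each class, the quantities $t$, $\lambda$, $1/\lambda$, $\|v\|_{L^{2,-s}}$ and $\|u\|_{L^{2,s}}$ are bounded and $\|V^{1/2}(v-v')\|\le1/2$. Within a class, (\ref{lipschitz}) gives $t-t'\ll|\lambda-\lambda'|$. Hence all the points $(\lambda,t)$ lie on countably many graphs of Lipschitz functions on compact intervals. By Banach's indicatrix theorem, such a function takes almost every value only finitely often. This completes the proof.

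\section{Existence in the Helmholtz case, and some remarks}

\subsection{The lower bound for the counting function}\label{existence}

Let $\kappa(\lambda)=\lambda$, and return to the setting of Section~\ref{proof}. Fix a ball in $\Omega$ on which $V\ge V_0>0$. The symbol $V_0^{-1}(|\xi|^2-1)^2+|\xi|^2-1$ is negative just inside the unit sphere, so some $u_0\in\Cc(\R^n)$ satisfies
\[V_0^{-1}\|P_1u_0\|^2+\int u_0\,P_1\overline{u_0}<0.\]
For large $\Lambda$ we can fit $M\gg\Lambda^{n/2}$ translates of $u_0(\sqrt\Lambda\,\cdot)$ with disjoint supports into the ball. The form $Q_\Lambda$ is negative definite on their span $\mathcal U$.

For real $\lambda$ we have $b_\lambda(T_Rz,T_Rz)=z\cdot\overline{G_Rz}$, so $G_R$ and $G$ are Hermitian and non-negative. Let $u\in\mathcal U\setminus0$ and $z=\Pi u$. Then $0<b_\Lambda(u,u)<|z|^2$, so $\Pi$ is injective on $\mathcal U$. For large $R$, the Cauchy--Schwarz inequality gives
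\[|z|^4=|b_\Lambda(T_Rz,u)|^2\le\bigl(z\cdot\overline{G_R(\Lambda)z}\bigr)\,b_\Lambda(u,u).\]
Letting $R\to\infty$, we get $z\cdot\overline{G(\Lambda)z}>|z|^2$. Hence $G(\Lambda)$ has at least $M$ eigenvalues greater than $1$.

On the other hand, $Q_0\ge0$ gives $|G_R(0)z|^2\le z\cdot\overline{G_R(0)z}$, so $\|G(0)\|\le1$. As $D(0)\ne0$, all eigenvalues of $G(0)$ are less than $1$. By continuity, each of the $M$ largest eigenvalues of $G(\lambda)$ equals $1$ somewhere in $\left]0,\Lambda\right[$. Lemma~\ref{kernel} now yields at least $M$ tempered eigenvalues there, counted with multiplicity. This finishes the proof of Theorem~\ref{main}.

In \cite{V1} both $v$ and $w$ are required to be non-zero. For $\alpha>1$ our pairs have this property. Otherwise $v-w\in H^2(\R^n)$ would be an eigenfunction of $-\Delta$ or of $-\Delta+\kappa V$ with a positive eigenvalue, which Kato's theorem \cite{Kato} excludes for bounded potentials that are $o(1/|x|)$.

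\subsection{Further remarks}\label{remarks}

\paragraph{Constant potentials on balls.} Hypothesis~1 of \cite{V1}, left undecided there, asks for a real Schr\"odinger transmission eigenvalue for every ball and every constant potential $V_0>0$. It is false. If the radius is $h$, then $Q_\lambda(u,u)=0$ and (\ref{slab}) give $\|P_\lambda u\|^2\le4h^2V_0\|P_\lambda u\|^2$. So there is no real eigenvalue when $4h^2V_0<1$.

\paragraph{The endpoints for $\alpha$.} For a ball $B$ of large radius $h$, let $1/t$ be the supremum of $-\|P_1u\|^{-2}\int u\,P_1\overline u$ over $H_0^2(B)\setminus0$. Applying (\ref{slab}) in each coordinate, and using $\|u\|^2=\|\nabla u\|^2-\int u\,P_1\overline u$, we get $\|u\|\ll h\|P_1u\|$. Thus $1/t\ll h$. Testing with $\zeta(x/h)e^{ikx_1}$, where $\zeta$ is a real cut-off and $k^2=1-1/h$, gives $1/t\gg h$. The supremum is attained by compactness, and a maximizer solves $Q_1(u,\cdot)=0$ for the constant potential $t\asymp1/h$.

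Consequently $\lambda=1$ has infinite multiplicity for a suitable constant potential on an infinite row of separated congruent balls. So Theorem~\ref{main} fails for $\alpha=0$. Taking instead the balls with centres $(4^j,0,\dots,0)$ and radii $4^j/2$, for large $j$, we see that the finite multiplicity in Theorem~\ref{general} fails for $\alpha=1$.

\paragraph{Non-scattering energies.} In Theorem~\ref{main}, let $n\ge2$ and $\alpha>3/2$. Suppose that $\Omega$ has Lipschitz boundary and connected exterior, and lies in a circular cone of vertex angle less than $\pi$. A half-cylinder is an example. At a non-scattering energy, $u=v-w$ is in $L^2$ by the second fact quoted in Section~\ref{arbitrary}. The Helmholtz equation has no non-zero $L^2$-solution in a circular cone of vertex angle greater than $\pi$ \cite{BFHT}. So $u$ vanishes outside our cone, and by analyticity outside $\overline\Omega$. Hence $u\in\HH$, and the non-scattering energies are transmission eigenvalues. They are therefore discrete, without the exponential thinness assumed in \cite{V2}.

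\end{document}
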